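\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\dC}{\mathbb C}
\newcommand{\dT}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complex CMV pencils and big $-1$ Jacobi polynomials]
{Complex CMV pencils and big $-1$ Jacobi polynomials on hyperbolic arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur--Delsarte--Genin map is extended to all polynomials orthogonal on the unit circle and to all complex values $\lambda\ne0$ of its parameter. We find the orthogonality measure and the exact condition for its existence, the optimal constant of similarity to a normal operator, and the exact regions filled by the zeros. The curve of orthogonality separates the zeros of even degree from those of odd degree, which yields a Markov theorem with optimal domains. The Jacobi polynomials on the circle are mapped to big $-1$ Jacobi polynomials with complex parameter. These always form a basis, and it is conditional exactly when their two arcs cross.
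\end{abstract}

\keywords{CMV matrices, complex Jacobi matrices, big $-1$ Jacobi polynomials, Riesz bases, Pad\'e approximants. AMS classification: 42C05, 33C47, 47B36, 41A21}

\maketitle

\section{Introduction}

We extend the Schur--Delsarte--Genin (SDG) map of Derevyagin, Vinet and Zhedanov \cite{DVZ} to arbitrary polynomials orthogonal on the unit circle (OPUC) and to arbitrary complex values of its parameter.

The map starts from the factors $L,M$ of a CMV matrix with real reflection parameters $a_n$. It produces the monic polynomials $Q_n(x)=Q_n(x;\lambda)$ of the tridiagonal pencil
\begin{equation}
K=L+\lambda M,\qquad\lambda\ne0 .
\end{equation}
For real $\lambda$ they are orthogonal on two intervals, and the main theorem of \cite{DVZ} identifies the image of the Jacobi OPUC with the big $-1$ Jacobi polynomials of \cite{VZ}. Explicit formulas for the polynomials and their measure, for all real $a_n$ and real $\lambda$, were later obtained by Cantero, Marcell\'an, Moral and Vel\'azquez \cite{CMMV}. Both papers require real $a_n$. The spectral properties of the $Q_n$ for complex $\lambda$ are left as an open question in \cite[Section 7]{DVZ}.

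We answer this question and remove the restriction on the $a_n$. Put
\begin{equation}\label{tau}
\tau(x)=\frac{x^2-1-\lambda^2}{\lambda},\qquad \Gamma=\Gamma_\lambda=\{x\in\dC:\tau(x)\in[-2,2]\}.
\end{equation}
For real $\lambda$ this is the pair of intervals above. For nonreal $\lambda$ it is a cross if $|\lambda|=1$, and a pair of disjoint arcs of a hyperbola otherwise. Our results for real $a_n$ and nonreal $\lambda$ are the following. Here $\mu$ is the measure on the circle.
\begin{itemize}
\item The $Q_n$ have a complex orthogonality measure $\nu$ on $\Gamma$ if and only if $|(\lambda+z)(\lambda+\bar z)|^{-1/2}$ is $\mu$-integrable. After normalization they form a Riesz basis of $L^2(|\nu|)$ if and only if $-\lambda\notin\supp\mu$, and we find the best constants.
\item The curve $\Gamma$ cuts the open parallelogram with vertices $\pm1\pm\lambda$ into two open sets $\Omega_0$ and $\Omega_1$. For each $n\ge2$, the set of all possible zeros of $Q_n$ is exactly $\Omega_0$ if $n$ is even and exactly $\Omega_1$ if $n$ is odd.
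\item The even Pad\'e approximants of the Weyl function converge geometrically outside $\overline{\Omega_0}$, and the odd ones outside $\overline{\Omega_1}$, uniformly in $\mu$. These domains cannot be enlarged.
\end{itemize}
For complex $a_n$ the scalar pencil need not have its spectrum on any curve. We replace it by a pencil with $2\times2$ blocks, for which the theorems on orthogonality, similarity, zeros and convergence hold with no assumption on $\mu$. In particular, for real $\lambda$ every system of OPUC is mapped to matrix polynomials with a positive measure on two intervals. The statements on bases are proved for real $a_n$ only.

Several of our tools are borrowed. The reduction of the pencil to a two-dimensional eigenvalue problem is the method of \cite{CMMV}, and for real $a_n$ our formulas for $Q_n$ and $\nu$ continue theirs to complex $\lambda$. The description of the spectrum is an instance of the theory of two projections \cite{Hal,BS}; compare \cite{GY}. The passage to Hermitian $2\times2$ blocks is used for complex Jacobi matrices in \cite{PS}, and a matrix form of the Szeg\H{o} map appears in \cite{CFMV}. The link between resolvent bounds and Pad\'e convergence is explained in \cite{Beck}. Finally, a formal treatment of the big $-1$ Jacobi functional without positivity is given in \cite{CG}, and asymptotics for analytic weights on a cross are obtained in \cite{BY}.

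The sections are arranged as follows.

In Section 2 we fix the notation for OPUC and CMV matrices.

In Section 3 we define the general SDG map and find its measure.

In Section 4 we treat the spectrum, similarity and the Riesz basis property, and we explain why blocks are needed for complex $a_n$.

In Section 5 we locate the zeros.

In Section 6 we prove the Markov theorem and show that it is optimal.

In Section 7 we apply the results to the Jacobi OPUC.

\section{OPUC and the factors of a CMV matrix}

Let $\mu$ be a probability measure on the unit circle $\dT$ with infinite support. Its monic OPUC obey
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n-\bar a_n\Phi_n^*,\qquad \Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)},
\end{equation}
and every sequence with $|a_n|<1$ arises from exactly one $\mu$. The $a_n$ are real if and only if $\mu$ is invariant under $z\mapsto\bar z$. We put $a_{-1}=-1$ and $r_n=(1-|a_n|^2)^{1/2}$. With $\varphi_n$ the orthonormal OPUC, each of the systems
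\[
\chi_{2j}=z^{-j}\varphi_{2j}^*,\quad \chi_{2j+1}=z^{-j}\varphi_{2j+1}
\qquad\text{and}\qquad \chi_{n*}(z)=\overline{\chi_n(1/\bar z)}
\]
is an orthonormal basis of $L^2(\mu)$. The symmetric unitary matrices
\[
L=\Theta_0\oplus\Theta_2\oplus\cdots,\qquad M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots,\qquad
\Theta_n=\begin{pmatrix}\bar a_n&r_n\\ r_n&-a_n\end{pmatrix},
\]
act on the columns $\chi=(\chi_n)$ and $\chi_*=(\chi_{n*})$ by
\begin{equation}\label{LM}
L\chi=z\chi_*,\qquad M\chi_*=\chi .
\end{equation}
For these facts see \cite{CMV,Simon,CMMV}.

Let $\lambda_n=1$ for even $n$ and $\lambda_n=\lambda$ for odd $n$. For real $a_n$ the polynomials of \cite{DVZ} are defined by $Q_0=1$ and
\begin{equation}\label{rec}
Q_{n+1}=(x-\lambda_na_n+\lambda_{n-1}a_{n-1})Q_n-\lambda_{n-1}^2r_{n-1}^2Q_{n-1}.
\end{equation}
We normalize them by $q_n=Q_n/h_n$, where $h_n=\prod_{0\le j<n}\lambda_jr_j$.

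\section{From arbitrary OPUC to polynomials orthogonal on $\Gamma$}

For any complex $a_n$ the operators
\[
\cL=\begin{pmatrix}0&\bar L\\ L&0\end{pmatrix},\qquad \cM=\begin{pmatrix}0&M\\ \bar M&0\end{pmatrix}
\]
are Hermitian involutions of $\ell^2\oplus\ell^2$. We put $\cK=\cL+\lambda\cM$. Group the $n$th coordinates of the two summands into a vector of $\dC^2$, reversing their order when $n$ is odd, and let
\[
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_n=\begin{pmatrix}0&a_n\\ \bar a_n&0\end{pmatrix}.
\]
Then $\cL$ and $\cM$ have the same shape as $L$ and $M$, with $E$ in place of the first entry of $M$ and with
$\left(\begin{smallmatrix}A_n&r_nI\\ r_nI&-A_n\end{smallmatrix}\right)$ in place of $\Theta_n$. Thus $\cK$ is block tridiagonal. Its monic polynomials $\bQ_n(x)$ are defined by \eqref{rec} with $A_n$ in place of $a_n$, and $\bq_n=\bQ_n/h_n$ solve $\cK\bq=x\bq$, $\bq_0=I$. We call $(\Phi_n)\mapsto(\bQ_n)$ the general SDG map.

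For real $a_n$ we have $A_n=a_nE$. Diagonalizing $E$ gives the unitary equivalences
\begin{equation}\label{split}
\cK\cong K\oplus(-K),\qquad \bQ_n(x)\cong\diag\bigl(Q_n(x),(-1)^nQ_n(-x)\bigr),
\end{equation}
where the first summand corresponds to $e=(1,1)^\top$. So the original map is recovered.

Introduce the matrices
\[
X_n(z)=E^n\diag(\chi_n(z),\chi_{n*}(z)),\qquad
k(z)=\begin{pmatrix}0&\lambda+z^{-1}\\ \lambda+z&0\end{pmatrix}.
\]
The eigenvalues of $k(z)$ are the roots $\pm x(z)$ of
\begin{equation}\label{xz}
x^2=(\lambda+z)(\lambda+z^{-1}),\qquad\text{that is,}\qquad \tau(x)=z+z^{-1}.
\end{equation}

\begin{lemma}\label{model}
The operator $\cK$ is unitarily equivalent to multiplication by $k(z)$ in $L^2(\mu;\dC^2)$. If $\bq_n(x)=\sum_jC_{nj}x^j$, then
\begin{equation}\label{Xk}
X_n(z)=\sum_jC_{nj}k(z)^j .
\end{equation}
For real $a_n$, and $x,z$ related by \eqref{xz},
\begin{equation}\label{qchi}
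(x+\lambda+z)\,q_n(x)=x\chi_n(z)+(\lambda+z)\chi_n(1/z).
\end{equation}
\end{lemma}

\begin{proof}
Since $\bar L=L^{-1}$ and $\bar M=M^{-1}$, relations \eqref{LM} give
\[
\cL X=X\begin{pmatrix}0&z^{-1}\\ z&0\end{pmatrix},\qquad \cM X=XE
\]
for the block column $X=(X_n)$. Both right factors are Hermitian on $\dT$. Hence the unitary map $(u_n)\mapsto\sum X_n^\dagger u_n$ turns $\cL$ and $\cM$ into multiplication by them. Also $\cK X=Xk$ and $X_0=I$, which gives \eqref{Xk} by induction. To get \eqref{qchi}, multiply \eqref{Xk} by $e^\top$ on the left and by $u=(x,\lambda+z)^\top$ on the right, and use $ku=xu$.
\end{proof}

For a $2\times2$ matrix let $C^\sharp=EC^\top E$. This operation reverses products and fixes the $A_n$. For real $\lambda$ and $x$ we therefore have $\bq_n^\sharp=\bq_n^\dagger$.

\begin{theorem}\label{orth}
Let $\mu$ and $\lambda\ne0$ be arbitrary. A finite $2\times2$ matrix measure $N$ on $\Gamma$ with
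\begin{equation}\label{ortN}
\int \bq_n(x)\,dN(x)\,\bq_m^\sharp(x)=\delta_{nm}I
\end{equation}
exists if and only if
\begin{equation}\label{cond}
\lambda\ \text{is real}\qquad\text{or}\qquad\int_\dT\frac{d\mu(z)}{|x(z)|}<\infty .
\end{equation}
This condition can fail only when $\Gamma$ is a cross. The measure is unique, it is positive for real $\lambda$, and
\begin{equation}\label{N}
\int f\,dN=\int_\dT\ \sum_{x=\pm x(z)}f(x)\,\frac{xI+k(z)}{2x}\,d\mu(z).
\end{equation}
Where $k(z)=0$, which requires $\lambda=\pm1$, the sum is read as $f(0)I$.

For real $a_n$, condition \eqref{cond} is also necessary and sufficient for the existence of a complex measure $\nu$ on $\Gamma$ with $\int q_nq_m\,d\nu=\delta_{nm}$. It is unique, and with the same convention
\begin{equation}\label{nu}
\int f\,d\nu=\int_\dT\ \sum_{x=\pm x(z)}f(x)w(x)\,d\mu(z),\qquad w(x)=\frac{(x+\lambda)^2-1}{4\lambda x}.
\end{equation}
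\end{theorem}

\begin{proof}
On $\dT$ we have $k^\sharp=k$ and $X_m^\sharp=X_m^\dagger$. So \eqref{Xk} gives
\[
\sum_{j,l}C_{nj}\Bigl(\int k^{j+l}d\mu\Bigr)C_{ml}^\sharp=\int X_nX_m^\dagger\,d\mu=\delta_{nm}I .
\]
The relations \eqref{ortN} with $m=0$ determine the moments of $N$. Hence \eqref{ortN} is equivalent to $\int x^jdN=\int k^jd\mu$ for all $j\ge0$. In the same way, the scalar relations say that $\nu$ has the moments $\frac12\int e^\top k^je\,d\mu$. The set $\Gamma$ has empty interior and connected complement, so polynomials are dense in $C(\Gamma)$ by Lavrentiev's theorem. This proves uniqueness.

The matrices $(xI+k)/2x$ are the spectral projections of $k$. For real $\lambda$ they are orthogonal projections, and in general their norms are $O(1/|x|)$. Under \eqref{cond}, formula \eqref{N} thus defines a finite measure with the required moments, and $\frac12e^\top Ne$ is the measure \eqref{nu}.

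Conversely, let $\lambda$ be nonreal and let $N$ or $\nu$ exist. In the first case put $\nu=\frac12e^\top Ne$. The odd moments give
\[
\int x\,g(\tau(x))\,d\nu(x)=\int(\lambda+\Re z)\,g(2\Re z)\,d\mu(z)
\]
for polynomials $g$, and hence for all $g\in C[-2,2]$. Choose
\[
g(t)=(\lambda+t/2)^{-1}\bigl(|1+\lambda^2+\lambda t|^{1/2}+\eps\bigr)^{-1}.
\]
We get $\int(|x(z)|+\eps)^{-1}d\mu\le\|\nu\|/|\Im\lambda|$, and $\eps\to0$ yields \eqref{cond}. Finally, $x(z)$ has no zero on $\dT$ when $|\lambda|\ne1$.
\end{proof}

\section{The spectrum and the Riesz basis property}

For nonreal $\lambda$ we put
\[
v(z)=\left|\frac{\lambda+\bar z}{\lambda+z}\right|^{1/2},\qquad
\kappa=\sup_{z\in\supp\mu}\max\{v(z),1/v(z)\}.
\]
Thus $\kappa<\infty$ if and only if neither $-\lambda$ nor $-\bar\lambda$ belongs to $\supp\mu$.

\begin{theorem}\label{spec}
{\rm(a)} The spectrum of $\cK$ is $\{\pm x(z):z\in\supp\mu\}$. For real $a_n$ the spectrum of $K$ is the same set, except that $-(\lambda\pm1)$ is omitted when it is nonzero and $\pm1$ is an isolated point of $\supp\mu$.

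{\rm(b)} Let $\lambda$ be nonreal. Then $\cK$ is similar to a normal operator if and only if $\kappa<\infty$, and the least value of $\|S\|\|S^{-1}\|$ with $S\cK S^{-1}$ normal is $\kappa$. For real $a_n$ the same holds for $K$.

{\rm(c)} Let $\lambda$ be nonreal, let the $a_n$ be real, and assume \eqref{cond}. Then for all finite sums
\begin{equation}\label{iso}
\int_\Gamma\Bigl|\sum\gamma_nq_n\Bigr|^2d|\nu|=\int_\dT\Bigl|\sum\gamma_n\chi_n\Bigr|^2v\,d\mu .
\end{equation}
The $q_n$ form a Riesz basis of $L^2(|\nu|)$ if and only if $-\lambda\notin\supp\mu$. In that case
\begin{equation}\label{riesz}
\kappa^{-1}\sum|\gamma_n|^2\le\int_\Gamma\Bigl|\sum\gamma_nq_n\Bigr|^2d|\nu|\le\kappa\sum|\gamma_n|^2,
\end{equation}
and both constants are optimal.
\end{theorem}

\begin{proof}
(a) The first claim follows from Lemma~\ref{model}. For real $a_n$, identify the $n$th coordinate vector with $\chi_n$. By \eqref{LM}, $K$ becomes $F(z)\mapsto(\lambda+z)F(\bar z)$ in $L^2(\mu)$. It acts by $k(z)^\top$ on the pairs $(F(z),F(\bar z))$ with $\Im z>0$, and by $\lambda\pm1$ at an atom $z=\pm1$. This gives the second claim.

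(c) Let $f=\sum\gamma_nq_n$ and $F=\sum\gamma_n\chi_n$. Relation \eqref{xz} implies
\[
w(x)=\frac{(x+\lambda+z)^2}{4x(\lambda+z)} .
\]
By \eqref{qchi} and the parallelogram law, for $z\in\dT$ with $x(z)\ne0$,
\[
\sum_{x=\pm x(z)}|f(x)|^2|w(x)|
=\sum_{x=\pm x(z)}\frac{|xF(z)+(\lambda+z)F(\bar z)|^2}{4|x||\lambda+z|}
=\frac{v(z)|F(z)|^2+v(\bar z)|F(\bar z)|^2}{2}.
\]
The measure $|\nu|$ is given by \eqref{nu} with $|w|$ in place of $w$, and $\mu$ is symmetric. Integration therefore gives \eqref{iso}. On $\supp\mu$ we have $\sup v=\kappa$ and $\inf v=1/\kappa$. The remaining claims follow, because Laurent polynomials are dense in $C(\dT)$ and polynomials are dense in $C(\Gamma)$.

(b) Let $\kappa<\infty$ and $S(z)=\diag(v^{-1/2},v^{1/2})$. Both off-diagonal entries of $SkS^{-1}$ have modulus $|x(z)|$, so this matrix is normal. Multiplication by $S$ has condition number $\kappa$. For $K$ we use instead the map $(\gamma_n)\mapsto\sum\gamma_nq_n$. It turns $K$ into multiplication by $x$ in $L^2(|\nu|)$ and has condition number $\kappa$ by \eqref{riesz}.

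Conversely, let $S\cK S^{-1}$ be normal. For every polynomial $g$,
\[
\max_{z\in\supp\mu}\|k(z)\|\,|g(2\Re z)|=\|\cK g(\tau(\cK))\|\le\|S\|\|S^{-1}\|\max_{x\in\Gamma}|x\,g(\tau(x))|.
\]
Let $g(t)$ approximate $(|1+\lambda^2+\lambda t|^{1/2}+\eps)^{-1}$ uniformly on $[-2,2]$, and then let $\eps\to0$. Since $\|k(z)\|/|x(z)|=\max\{v,1/v\}$, we obtain $\kappa\le\|S\|\|S^{-1}\|$. By \eqref{split} the same bound holds for $K$.
\end{proof}

We can now explain why the scalar pencil had to be given up for complex $a_n$.

\begin{proposition}
The spectrum of $L+\lambda M$ lies in $\Gamma_\lambda$ for every $\lambda\ne0$ if and only if all the $a_n$ are real. For suitable complex $a_n$ it is, for every $\lambda\neq0$, the whole set $\bigl||\lambda|-1\bigr|\le|x|\le|\lambda|+1$.
\end{proposition}

\begin{proof}
Real $a_n$ are covered by Theorem~\ref{spec}. Conversely, if the inclusion holds, the spectral radius of $(L+\lambda M)^2-1-\lambda^2$ is at most $2|\lambda|$ for $\lambda\ne0$. The spectral radius of a holomorphic operator function is subharmonic \cite{Ves}, so it vanishes at $\lambda=0$. As $L$ is unitary, $L^2=1$, and the $a_{2j}$ are real. The same argument for $M+\lambda^{-1}L$ shows that the $a_{2j+1}$ are real.

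The spectrum always lies in the stated annulus, because $L$ and $M$ are unitary. Let the pairs $(a_{2j-1},a_{2j})$ accumulate at every point of $\dT^2$. Along suitable subsequences, the coordinate vectors with index $2j$ are approximate eigenvectors. The limits of $\bar a_{2j}-\lambda a_{2j-1}$ so obtained fill the annulus.
\end{proof}

\section{The zeros}

In this section and the next, $\lambda$ is nonreal. Write $x=s+\lambda t$ with real $s,t$, and put
\[
\Pi=\{x:|s|\le1,\ |t|\le1\},\qquad \Delta(x)=|\lambda|^2(1-t^2)-(1-s^2).
\]
From $\tau(x)=2st-(1-s^2)/\lambda-\lambda(1-t^2)$ we get
\begin{equation}\label{Imtau}
\Im\tau(x)=-|\lambda|^{-2}\,\Im\lambda\cdot\Delta(x).
\end{equation}
Moreover $\Gamma=\Pi\cap\{\Delta=0\}$. Indeed, on the set on the right
\[
\tau=2st-2|\lambda|^{-1}\Re\lambda\,\sqrt{(1-s^2)(1-t^2)}\in[-2,2].
\]
Conversely, a point of $\Gamma$ has $\Delta=0$ and lies in the numerical range of some $k(z)$, $z\in\dT$, which is contained in $\Pi$.

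Define the open sets
\[
\Omega_n=\{x:|s|<1,\ |t|<1,\ (-1)^n\Delta(x)>0\},
\]
which depend only on the parity of $n$. For example, if $|\lambda|<1$, then $\Omega_0$ consists of the two lenses between the arcs of $\Gamma$ and their chords, while $\Omega_1$ is the region between the arcs. The harmonic function $\Delta$ changes sign near each of its zeros, and $\Gamma$ meets $\partial\Pi$ only at the vertices. Hence
\begin{equation}\label{closure}
\overline{\Omega_n}=\Pi\cap\{(-1)^n\Delta\ge0\}.
\end{equation}

Let $\cK_n,\cL_n,\cM_n$ be the truncations to the first $n$ blocks, so that $\det\bQ_n(x)=\det(x-\cK_n)$. Let $J$ be the projection onto the last of these blocks. Then
\begin{equation}\label{trunc}
\begin{aligned}
&\cL_n^2=1,&&\cM_n^2=1-r_{n-1}^2J&&\text{for even }n,\\
&\cM_n^2=1,&&\cL_n^2=1-r_{n-1}^2J&&\text{for odd }n .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{rank}
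\tau(\cK_n)=\cL_n\cM_n+\cM_n\cL_n-\lambda^{(-1)^n}r_{n-1}^2J .
\end{equation}

\begin{theorem}\label{zeros}
Let $n\ge2$.

{\rm(a)} For every $\mu$, all zeros of $\det\bQ_n$ lie in $\Omega_n$. In particular, for real $a_j$ all zeros of $Q_n$ lie in $\Omega_n$.

{\rm(b)} For real $a_j$, the zeros $x_1,\dots,x_n$ of $Q_n$ satisfy
\begin{equation}\label{sum}
\sum_{j=1}^n|\Im\tau(x_j)|=(1-|a_{n-1}|^2)\,\bigl|\Im\lambda^{(-1)^n}\bigr| .
\end{equation}
For every $\mu$, the sum over the $2n$ zeros of $\det\bQ_n$ is twice the right side.

{\rm(c)} Given $x\in\Omega_n$ and any $a_0,\dots,a_{n-3}\in(-1,1)$, there are $a_{n-2},a_{n-1}\in(-1,1)$ for which $Q_n(x)=0$.
\end{theorem}

\begin{proof}
(a) Let $\cK_nu=xu$ with $\|u\|=1$. Then $Ju\ne0$, since otherwise the recurrence would give $u=0$. Taking the inner product with $u$ shows that $s=\langle\cL_nu,u\rangle$ and $t=\langle\cM_nu,u\rangle$. Hence $x\in\Pi$ and
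\begin{equation}\label{var}
(\cL_n-s)u=-\lambda(\cM_n-t)u .
\end{equation}
Taking squared norms, we get $\|\cL_nu\|^2-s^2=|\lambda|^2(\|\cM_nu\|^2-t^2)$. By \eqref{trunc} this means
\[
(-1)^n\Delta(x)=|\lambda_{n-1}|^2r_{n-1}^2\|Ju\|^2>0 .
\]
It remains to exclude $\partial\Pi$. Let $n$ be even, so that $\Delta>0$ forces $|t|<1$. If $|s|=1$, then $\cL_nu=su$, and $\cM_nu=tu$ by \eqref{var}. The matrix $\cM_n$ is the direct sum of an involution and the last block $A_{n-1}$, so $u=Ju$. But then $\cL_nu$ has a nonzero component in block $n-2$, a contradiction. For odd $n$, exchange the roles of $\cL_n$ and $\cM_n$.

(b) Take the imaginary part of the trace in \eqref{rank}. By (a) and \eqref{Imtau}, the numbers $\Im\tau(x_j)$ all have the same sign. For $Q_n$, use \eqref{split} and the evenness of $\tau$.

(c) First let $n=2$. Put $p=\sqrt{1-s^2}$ and
\[
\ell=\begin{pmatrix}s&p\\ p&-s\end{pmatrix},\qquad
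\mathfrak m=\begin{pmatrix}t&-p/\bar\lambda\\ -p/\lambda&d\end{pmatrix},\qquad d=1-\frac{p^2}{|\lambda|^2(1-t)} .
\]
The first column of $\ell+\lambda\mathfrak m$ is $(x,0)^\top$, so $x$ is an eigenvalue. The eigenvalues of $\mathfrak m$ are $1$ and $a_1:=t+d-1$, and $-1<a_1<1$ because $\Delta(x)>0$. The matrices $\ell$ and $\mathfrak m$ do not commute, since $(\ell\mathfrak m)_{11}=st-p^2/\lambda$ is not real. In a suitable orthonormal basis, therefore, $\mathfrak m=\diag(1,a_1)$ and $\ell=\Theta_0$ with some $a_0\in(-1,1)$. For these parameters $Q_2(x)=0$.

Now let $n\ge2$ be arbitrary. Since $\tau(x)$ is not real, \eqref{xz} has a nonreal root $z$ with $|z|<1$. Put $B_j=\Phi_j(z)/\Phi_j^*(z)$. Apply \eqref{qchi} at $z$ if $n$ is even and at $1/z$ if $n$ is odd. It shows that $Q_n(x)=0$ is equivalent to
\begin{equation}\label{target}
B_n=\omega,\qquad \omega=\begin{cases}-x/(\lambda+z),&n\text{ even},\\ -x/(1+\lambda z),&n\text{ odd}.\end{cases}
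\end{equation}
No division by zero occurs here. For even $n$, the equality $\lambda+z=0$ would give $x=0$ and $\Delta(x)=|\lambda|^2-1<0$, while $x=-(\lambda+z)\ne0$ would give $z^2=1$. The odd case is the same with $1/z$ for $z$.

The substitution $(x,\lambda)\mapsto(x/\lambda,1/\lambda)$ preserves $z$, and it interchanges both $\Omega_0,\Omega_1$ and the two values of $\omega$. By the case $n=2$, therefore, $\omega$ is the value of $B_2$ for some pair of real reflection parameters, whatever the parity of $n$.

Put $F_j=(1+B_j)/(1-B_j)$ and $\zeta=(1+z)/(1-z)$. Then \eqref{szego} reads
\[
F_1=g_0\zeta,\qquad F_{j+1}=g_j\,\frac{\zeta F_j+1}{\zeta+F_j},\qquad g_j=\frac{1-a_j}{1+a_j}.
\]
The $g_j$ are arbitrary positive numbers, and $\Re F_j>0$. Every value of $F_2$ is a positive combination of $\zeta$ and $1/\zeta$. Hence $(1+\omega)/(1-\omega)$ lies in the sector $|\arg F|<|\arg\zeta|$.

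Now keep the given $a_0,\dots,a_{n-3}$ and let $g_{n-2}$ run through $(0,\infty)$. Then $F_{n-1}$ runs through a ray, and $F_n/g_{n-1}$ moves in the right half-plane from $1/\zeta$ to $\zeta$. Its argument takes every value in the sector, and $g_{n-1}$ adjusts the modulus. Thus \eqref{target} can be satisfied.
\end{proof}

\begin{remark}\label{dense}
By (a) and (b), the number of zeros outside a neighbourhood of $\Gamma$ is bounded independently of $n$ and $\mu$. By (c), we may prescribe one zero of $Q_n$ in $\Omega_n$ for each $n$ in any sequence of degrees $\ge2$ with gaps at least two. This parallels the theorem of Alfaro and Vigil for OPUC \cite{AV}. Using the degrees $3,6,9,\dots$, we obtain a single symmetric $\mu$ whose zeros of even degree are dense in $\Omega_0$ and whose zeros of odd degree are dense in $\Omega_1$.
\end{remark}

\section{A Markov theorem for complex $\lambda$}

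Let $V$ embed $\dC^2$ as the block with index $0$. The Weyl function and its diagonal Pad\'e approximants at infinity are
\[
m(x)=V^\dagger(x-\cK)^{-1}V=\int_\dT(x-k(z))^{-1}d\mu(z),\qquad m_n(x)=V^\dagger(x-\cK_n)^{-1}V .
\]
For real $a_n$, the functions $\frac12e^\top me$ and $\frac12e^\top m_ne$ are the scalar Weyl function of $K$ and its approximants. The poles of the latter are exactly the zeros of $Q_n$, since the partial numerators $\lambda_j^2r_j^2$ of the continued fraction do not vanish.

\begin{theorem}\label{markov}
For each parity of $n$ there is a locally bounded function $C$ on $\dC\setminus\overline{\Omega_n}$, depending only on $\lambda$, such that for every $\mu$ and every $n\ge2$ of that parity
\[
\|m(x)-m_n(x)\|\le C(x)\,|z|^n,\qquad\text{where }z+z^{-1}=\tau(x),\ |z|<1 .
\]
There is a symmetric $\mu$ for which the even scalar approximants converge uniformly on no open subset of $\Omega_0$, and the odd ones on no open subset of $\Omega_1$.
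\end{theorem}

\begin{proof}
Let $T$ be $\cK$ or $\cK_n$. Its numerical range lies in $\Pi$, so $\|(x-T)^{-1}\|\le1/\operatorname{dist}(x,\Pi)$ for $x\notin\Pi$.

Suppose next that $(-1)^n\Delta(x)<0$. The operator $\tau(\cK)$ is Hermitian. By \eqref{Imtau} and \eqref{rank}, $\Im\tau(\cK_n)$ is semidefinite, with the sign opposite to that of $\Im\tau(x)$. From
\[
(x-T)^{-1}=\lambda^{-1}(x+T)\bigl(\tau(x)-\tau(T)\bigr)^{-1}
\]
we get $\|(x-T)^{-1}\|\le(|x|+1+|\lambda|)/|\lambda\Im\tau(x)|$. By \eqref{closure}, the two cases together give a locally bounded majorant $R(x)$ for both resolvents off $\overline{\Omega_n}$, independent of $n$ and $\mu$.

Let $j=\lfloor(n-1)/2\rfloor$, and let $p$ be the polynomial of degree $2j$ with $p(x)=z^j+z^{-j}$. Then $\|p(\cK)\|\le2$ by Lemma~\ref{model}. We have $V^\dagger\cK^iV=V^\dagger\cK_n^iV$ for $i\le2n-1$, and $(p(x)^2-p(y)^2)/(x-y)$ is a polynomial in $y$ of degree less than $2n$. Therefore
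\[
p(x)^2\,(m-m_n)=V^\dagger p(\cK)(x-\cK)^{-1}p(\cK)V-V^\dagger p(\cK_n)(x-\cK_n)^{-1}p(\cK_n)V .
\]
As $\deg p\le n-1$, we also have $p(\cK_n)V=p(\cK)V$ and $V^\dagger p(\cK_n)=V^\dagger p(\cK)$. The right side thus has norm at most $8R(x)$. Since $|p(x)|\ge|z|^{-j}(1-|z|^2)$ and $2j\ge n-2$, the estimate follows. The last assertion follows from Remark~\ref{dense}.
\end{proof}

So every point off $\Gamma$ has a neighbourhood on which either the even or the odd approximants converge. One might hope that some other subsequence converges on all of $\dC\setminus\Gamma$. This is false.

\begin{theorem}
For every nonreal $\lambda$ there are real $4$-periodic $a_n$ and a compact set disjoint from $\Gamma$ that contains a zero of every $Q_n$, $n\ge1$. Hence no subsequence of the scalar approximants converges locally uniformly on $\dC\setminus\Gamma$.
\end{theorem}

\begin{proof}
Define $d_0=1$, $d_1=\lambda$ and $d_{n+2}=-d_n$ for all integers $n$. The points $p_n=d_n-d_{n-1}$ are the vertices of $\Pi$. Take $a_n=\sqrt{1-\eps}\,d_n/\lambda_n$ for $n\ge0$. By \eqref{rec}, the ratios $\rho_n=Q_{n+1}/Q_n$ satisfy
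\[
\rho_0=x-\sqrt{1-\eps}-\lambda,\qquad \rho_n=x-\sqrt{1-\eps}\,p_n-\eps d_{n-1}^2/\rho_{n-1}.
\]
For $j=0,1,2,3$, let $D_j$ be the disc $x=p_j+\eps(\xi-d_j/2)$, $|\xi|\le\delta|d_j|$. The number $\tau(p_j)$ is real, and $p_jd_j/\lambda$ differs from $\lambda$ or $1/\lambda$ by $\pm1$. So on $D_j$
\[
\Im\tau(x)=-\eps\bigl(\Im\lambda^{\pm1}+O(\delta)+O(\eps)\bigr).
\]
Fix $\delta\le1/4$ so small that the four discs avoid $\Gamma$ for all small $\eps$.

We claim that on $\partial D_j$, for small $\eps$ and uniformly in $n$,
\[
\begin{aligned}
&\rho_n=\eps\xi+O(\eps^2)&&(n\equiv j),&\qquad&|\rho_n|\ge|d_j|&&(n\equiv j+1),\\
&\rho_n=2p_j+O(\eps)&&(n\equiv j+2),&&\rho_n=-2d_{j-1}+O(\eps)&&(n\equiv j+3),
\end{aligned}
\]
with congruences modulo $4$. Note that
\[
p_j-p_{j+1}=2d_j,\qquad p_j-p_{j+2}=2p_j\ne0,\qquad p_j-p_{j+3}=-2d_{j-1}.
\]
These identities verify the claim for $n=0$, and they show that the second estimate implies the third, and the third the fourth. The fourth gives
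\[
\rho_n=\eps(\xi-d_j/2+p_j/2+d_{j-1}/2)+O(\eps^2)\qquad(n\equiv j),
\]
which is the first. The first gives $\rho_n=2d_j-d_j^2/\xi+O(\eps)$ for $n\equiv j+1$, which implies the second because $|d_j^2/\xi|\ge4|d_j|$. The error constants do not accumulate, since the second estimate contains none.

For $n\equiv j$, the ratio $Q_{n+1}/Q_n$ thus winds once around $0$ on $\partial D_j$. Hence $Q_{n+1}$ has a zero in $D_j$.
\end{proof}

\section{From the Jacobi OPUC to big $-1$ Jacobi polynomials with complex parameter}

Let $\alpha,\beta>-1$ and
\[
d\mu=\mathrm{const}\cdot(1-\cos\theta)^{\alpha/2}(1+\cos\theta)^{\beta/2}d\theta,\qquad z=e^{i\theta}.
\]
For $c\in\dC\setminus\{\pm1\}$ we set
\[
\lambda=\frac{1-c}{1+c},\qquad x=(1+\lambda)y,\qquad P_n(y)=(1+\lambda)^{-n}Q_n(x),\qquad Y=\frac{y^2-c^2}{1-c^2}.
\]
Then $Y=(2+\tau)/4$, and in the variable $y$ the curve $\Gamma$ is $\{0\le Y\le1\}$. We orient it in the direction of increasing $Y$, from $\pm c$ to $\pm1$. It is a cross exactly when $c$ is purely imaginary and nonzero. The sign of $c$ is opposite to that in the substitution of \cite[Section 11]{DVZ}; our choice gives the weight of \cite{VZ}.

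\begin{theorem}
Let $c\in\dC\setminus\{\pm1\}$.

{\rm(a)} The $P_n$ are orthogonal on $\Gamma$, with nonzero norms, with respect to
\begin{equation}\label{big}
d\nu=\frac{(y+1)(y-c)\,(1-Y)^{(\alpha-1)/2}\,Y^{(\beta-1)/2}}{(1-c)(1-c^2)\,\mathrm B\bigl(\frac{\alpha+1}2,\frac{\beta+1}2\bigr)}\,dy .
\end{equation}
They are the big $-1$ Jacobi polynomials with parameter $c$. They are eigenfunctions of
\[
\frac{(\alpha+\beta+1)y^2+(c\alpha-\beta)y+c}{y^2}\,(\mathcal R-I)+\frac{2(y-1)(y+c)}{y}\,\partial_y\mathcal R,
\]
where $\mathcal Rf(y)=f(-y)$, with eigenvalue $2n$ for even $n$ and $-2(\alpha+\beta+n+1)$ for odd $n$.

{\rm(b)} For nonreal $c$ and $n\ge2$, the zeros of $P_n$ lie inside the parallelogram with vertices $\pm1,\pm c$, and $\Gamma$ separates those of even degree from those of odd degree.

{\rm(c)} The $q_n$ form a Schauder basis of $L^2(|\nu|)$. For real $c$ it is orthonormal. For nonreal $c$ with $\Re c\ne0$ it is a Riesz basis, and the optimal constant in \eqref{riesz} is
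\[
\kappa=\left(\frac{|c|+|\Im c|}{|c|-|\Im c|}\right)^{1/4}.
\]
For purely imaginary $c\ne0$ the basis is conditional.
\end{theorem}

\begin{proof}
(a) If $|\lambda|=1$ and $\lambda$ is nonreal, then $1/|x(z)|$ has singularities of order $1/2$ at $-\lambda$ and $-\bar\lambda$, where the density of $\mu$ is bounded. So \eqref{cond} always holds. Under $\mu$, the variable $Y=\cos^2(\theta/2)$ has the beta distribution with exponents $(\beta-1)/2$ at $0$ and $(\alpha-1)/2$ at $1$. Also
\[
w=\frac{(y+1)(y-c)}{2(1-c)y},\qquad dY=\frac{2y\,dy}{1-c^2}.
\]
Hence \eqref{nu} becomes \eqref{big}. For $0<c<1$ this is the weight of \cite{VZ}, whose factor $\operatorname{sign}y$ is supplied by our orientation. The eigenvalue equation for these $c$ is proved in \cite{VZ}. Now $P_n$ is the characteristic polynomial of a truncation of $\frac{1+c}2L+\frac{1-c}2M$, so it is a polynomial in $c$. The equation therefore holds for all $c$.

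(b) This is Theorem~\ref{zeros}(a) in the variable $y$.

(c) For real $c$ the measure $\nu$ is positive. For nonreal $c$, with $T=\tan(\theta/2)$,
\[
v^4=\frac{1+2T\Im c+|c|^2T^2}{1-2T\Im c+|c|^2T^2}.
\]
The extreme values are attained at $T=\pm1/|c|$. So for $\Re c\ne0$ the claim follows from Theorem~\ref{spec}(c).

Let $\Re c=0$ and $c\ne0$. By \eqref{iso}, we must show that the $\chi_n$ form a conditional basis of $L^2(v\,d\mu)$. They are complete there, so to get a basis it suffices to bound uniformly the partial sum operators $S_n$. By the Christoffel--Darboux formula, the kernel of $S_n$ with respect to $\mu$ is a difference of two terms of the form
\[
\frac{f(z)\overline{f(z')}}{1-z\bar z'},\qquad |f|=|\varphi_n|\ \text{on }\dT .
\]
The $\varphi_n$ are uniformly bounded on compact subsets of $\dT\setminus\{\pm1\}$. This follows from their expression through Jacobi polynomials and Darboux's formula \cite[Theorems 11.5 and 8.21.8]{Sz}. Since $v^{\pm1}$ is integrable near $-\lambda,-\bar\lambda$ and bounded elsewhere,
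\begin{equation}\label{norms}
\sup_n\int|\varphi_n|^2\,(v+v^{-1})\,d\mu<\infty .
\end{equation}

Choose open neighbourhoods $U,U'$ of $\{-\lambda,-\bar\lambda\}$ in $\dT$ with $\overline U\subset U'$ and $\pm1\notin\overline{U'}$. Split $S_n$ into nine blocks according to the partition $U$, $U'\setminus U$, $\dT\setminus U'$. There are three cases.
\begin{itemize}
\item Both variables lie outside $U$. There $v$ is bounded above and below, and $S_n$ has norm $1$ in $L^2(\mu)$.
\item Both variables lie in $U'$. There $f$ is uniformly bounded and $d\mu$ is comparable to $d\theta$. The weight $v$ has only power singularities with exponents $\pm1/2$, so it is an $A_2$ weight. The singular Cauchy integral is therefore bounded in $L^2(v\,d\theta)$ \cite{HMW}.
\item One variable lies in $U$ and the other outside $U'$. The kernel is then $O(|\varphi_n(z)\varphi_n(z')|)$, and we use \eqref{norms} and the Cauchy--Schwarz inequality.
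\end{itemize}
In each case the block is bounded in $L^2(v\,d\mu)$ uniformly in $n$. Thus the $\chi_n$ form a basis.

By \eqref{norms} and the Cauchy--Schwarz inequality, their norms in $L^2(v\,d\mu)$ are bounded above and below. An unconditional basis of a Hilbert space with this property is a Riesz basis \cite[Chapter VI]{GK}. This is excluded by Theorem~\ref{spec}(c), since $-\lambda\in\supp\mu$.
\end{proof}

For $\alpha=\beta=0$ all the $a_n$ vanish, and \eqref{iso} identifies the $q_n$ with the trigonometric system in $L^2(v\,d\theta)$. On the cross, the big $-1$ Jacobi polynomials then reproduce a conditional basis of the type discovered by Babenko \cite{Bab}.

\begin{thebibliography}{99}

\bibitem{AV} M.~P. Alfaro and L. Vigil, \emph{Solution of a problem of P. Tur\'an on zeros of orthogonal polynomials on the unit circle}, J. Approx. Theory {\bf 53} (1988), 195--197.

\bibitem{Bab} K.~I. Babenko, \emph{On conjugate functions}, Dokl. Akad. Nauk SSSR {\bf 62} (1948), 157--160.

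\bibitem{BY} A. Barhoumi and M.~L. Yattselev, \emph{Asymptotics of polynomials orthogonal on a cross with a Jacobi-type weight}, arXiv:1911.10533.

\bibitem{Beck} B. Beckermann, \emph{Complex Jacobi matrices}, J. Comput. Appl. Math. {\bf 127} (2001), 17--65.

\bibitem{BS} A. B\"ottcher and I.~M. Spitkovsky, \emph{A gentle guide to the basics of two projections theory}, Linear Algebra Appl. {\bf 432} (2010), 1412--1459.

\bibitem{CFMV} M.~J. Cantero, M.~P. Ferrer, L. Moral and L. Vel\'azquez, \emph{A connection between orthogonal polynomials on the unit circle and matrix orthogonal polynomials on the real line}, arXiv:math/0204294.

\bibitem{CMMV} M.~J. Cantero, F. Marcell\'an, L. Moral and L. Vel\'azquez, \emph{A CMV connection between orthogonal polynomials on the unit circle and the real line}, arXiv:2005.09772.

\bibitem{CMV} M.~J. Cantero, L. Moral and L. Vel\'azquez, \emph{Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle}, Linear Algebra Appl. {\bf 362} (2003), 29--56.

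\bibitem{CG} K. Castillo and G. Gordillo-N\'u\~nez, \emph{The manufacture of examples: the $(-1)$-classical orthogonal polynomials}, arXiv:2605.29792.

\bibitem{DVZ} M. Derevyagin, L. Vinet and A. Zhedanov, \emph{CMV matrices and little and big $-1$ Jacobi polynomials}, Constr. Approx. {\bf 36} (2012), 513--535; arXiv:1108.3535.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{GY} R. Grigorchuk and R. Yang, \emph{Joint spectrum and infinite dihedral group}, arXiv:1605.01547.

\bibitem{Hal} P.~R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. {\bf 144} (1969), 381--389.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. {\bf 176} (1973), 227--251.

\bibitem{PS} A. Pushnitski and F. \v{S}tampach, \emph{An inverse spectral problem for non-self-adjoint Jacobi matrices}, arXiv:2305.19608.

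\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Ves} E. Vesentini, \emph{On the subharmonicity of the spectral radius}, Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 427--429.

\bibitem{VZ} L. Vinet and A. Zhedanov, \emph{A limit $q=-1$ for the big $q$-Jacobi polynomials}, Trans. Amer. Math. Soc. {\bf 364} (2012), 5491--5507.

\end{thebibliography}

\end{document}
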